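# Instantons for Conformal Yang–Mills Energies on Six-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp topological lower bound for conformally invariant gauge actions on the six-sphere. The actions are $E_t=E_0+t\,\mathcal C$, where $E_0$ is the conformal Yang–Mills energy and $\mathcal C$ is the cubic conformal invariant. For large gauge groups they are bounded below exactly when $0\le t\le\frac54$. For $\frac12\le t<\frac54$ we show that the chiral spin connections are, up to symmetries, the only connections of least energy among all bundles with $c_3\neq0$. For $0<t<\frac54$ we construct smooth minimizers in every topological sector on the sphere, and on a large class of bundles over other six-manifolds. Our methods combine harmonic spinors, a fully nonlinear eigenvalue problem for the Schouten tensor, and a gluing inequality.

## 1. Introduction

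Two facts underlie much of four dimensional gauge theory. The Yang–Mills energy is conformally invariant, and on nontrivial bundles it obeys a sharp lower bound, attained on the round sphere by the spin connection, that is, the BPST instanton [BPST].

The first fact has a six dimensional counterpart. A conformally invariant fourth order energy $E_0$ was constructed by Branson and Gover [BG] and developed by Gover, Peterson and Sleigh [GPS]. Gover, Latini, Waldron and Zhang showed that, up to constant factors, its integrand gives the Yang–Mills anomaly of Poincaré–Einstein seven-manifolds [GLWZ1]. Under a nonvanishing assumption on the curvature, it also gives the renormalized Yang–Mills energy of Poincaré–Einstein six-manifolds [GLWZ2]. This article concerns the counterpart of the second fact.

Let $A$ be a unitary connection over a closed Riemannian six-manifold $(M,g)$, with curvature $F$ and current $j_b:=\nabla^aF_{ab}$. Besides $E_0$ there is the conformal invariant
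$$\mathcal C[A]:=-\int_M \mathrm{dVol}(g)\operatorname{Tr}\big(F^{ab}W^c{}_{ab}{}^dF_{dc}+2F^{ab}F^c{}_aF_{bc}\big),$$
which supplies the last two terms of the integrand in [GLWZ2, Theorem 1.1]. The energies $E_t:=E_0+t\,\mathcal C$ are given explicitly by
$$E_t[A]=\int_M \mathrm{dVol}(g)\Big(t|\nabla F|^2+(1-t)|j|^2+(2+2t)J|F|^2-(4-2t)P^{ab}\langle F_{ac},F_b{}^c\rangle\Big).\tag{1.1}$$
On flat space these are the four-derivative gauge theories studied in physics [CT]. On the sphere they are nonnegative for $0\le t\le\frac54$. For all other $t$ they are unbounded below once the rank is at least seven.

Yang–Mills connections on Einstein manifolds are critical for $E_0$ [BGKW], and Jiang has found further critical points as well as strict local minima [Ji]. Gastel and Scheven [GS] minimized related functionals, but in the critical dimension their minimizer may live on a bundle other than the prescribed one. The spin connection of $S^6$ is known to solve a generalized self-duality equation, belonging to an action that is not conformally invariant [KN]. To our knowledge, for no $E_t$ was there a sharp bound on the nontrivial bundles over $S^6$, or a general existence theorem on a prescribed bundle.

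Our main result is the following.

**Theorem 1.1.** *Let $A$ be a unitary connection on a Hermitian vector bundle $\mathcal V$, of any rank, over the round $S^6$. Suppose that $c_3(\mathcal V)\ne0$, or merely that the Dirac operator coupled to $A$ has nontrivial kernel. Then, for $\frac12\le t\le\frac54$,*
$$E_t[A]\ \ge\ (32+128\,t)\,\pi^3.$$
*For $\frac12\le t<\frac54$, equality holds if and only if, up to gauge equivalence and conformal diffeomorphism, $A$ is the direct sum of the spin connection on a chiral spinor bundle $\mathbb S^\pm$ and a trivial connection.*

In rank at least three, every nontrivial bundle has $c_3\neq0$. At $t=1$, in stereographic coordinates, the theorem is the sharp inequality
$$\int_{\mathbb R^6}|\nabla F|^2\ \ge\ 160\,\pi^3 .$$

Our second result produces minimizers in the remaining topological sectors.

**Theorem 1.2.** *Let $0<t<\frac54$, and let $G\subset U(r)$ be a compact connected group with simple Lie algebra.*

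*(i) Every principal $G$-bundle over the round $S^6$ carries a smooth connection minimizing $E_t$.*

*(ii) Let $(M^6,g)$ be closed, connected and oriented, and suppose the eigenvalues $\lambda_a$ of its Schouten tensor satisfy*
$$(2+2t)J>(4-2t)(\lambda_a+\lambda_b),\qquad a\ne b.\tag{1.2}$$
*Let $\mathcal P$ be a principal $G$-bundle over $M$ that admits no flat connection over the complement of a point. Then $\mathcal P$ carries a smooth connection minimizing $E_t$.*

Condition (1.2) holds for all Einstein metrics of positive scalar curvature and, when $t=1$, for all metrics of positive Ricci curvature.

Neither theorem reaches the endpoint $t=0$. For $0\le t<\frac12$, the identity $E_t=(1-2t)E_0+2tE_{1/2}$ gives only $E_t\geq192\,t\,\pi^3$, and we leave the sharp bound in that range open.

The proof of Theorem 1.1 does not complete a square against the Chern–Weil form. Indeed, the least energy turns out to be strictly subadditive in the charge. The constant comes instead from the Euler characteristic of the sphere.

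A harmonic spinor forces $F$ to be large compared with the scalar curvature at some point, in every conformal metric. This observation goes back to Hijazi [Hi]; see also [FL]. In Section 4 we construct a metric in which the comparison holds at all points, up to a small error, and whose Schouten tensor lies in the cone $\Gamma_3$. An algebraic inequality, proved in Section 3, then bounds the integrand of (1.1) below by a multiple of $\sigma_3(P)$, whose integral is topological. The proof is assembled in Section 5. The idea of passing between integral and pointwise curvature conditions by a fully nonlinear conformal equation is due to Chang, Gursky and Yang [CGY].

Theorem 1.2 is proved in Sections 6 and 7. We exclude bubbling by a strict gluing inequality, in the manner of Brezis–Coron [BC], Taubes [Ta] and Bauer–Kuwert [BK]. Unlike in four dimensions, the inequality always holds, because $\Lambda^2\mathbb R^6$ is irreducible. Section 8 contains examples.

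### 1.1. Conventions

The Schouten tensor $P$ and its trace $J$ are defined by $Ric=4P+Jg$. The Weyl tensor is $W$, and $\Delta:=\nabla^a\nabla_a$. The unit round metric $g_0$ has $P=\frac12g_0$ and $\mathrm{Vol}(S^6)=\frac{16}{15}\pi^3$.

For skew-Hermitian endomorphisms we put $\langle X,Y\rangle:=-\operatorname{Tr}XY$. In an orthonormal frame,
$$|F|^2:=\sum_{a<b}|F_{ab}|^2,\qquad|\nabla F|^2:=\sum_c\sum_{a<b}|\nabla_cF_{ab}|^2 .$$
Thus $|F|^2$ is half the quantity so denoted in [GLWZ2]. We write $X*Y$ for a bilinear expression with smooth coefficients. Connections are smooth unless stated otherwise.

The elementary symmetric functions of a symmetric $6\times6$ matrix $P$ are $\sigma_k$, so $\sigma_1=J$. Let $\Gamma_3:=\{\sigma_1,\sigma_2,\sigma_3>0\}$. We use the following standard facts [CNS]. The cone $\Gamma_3$ is convex, and on it $\sigma_3^{1/3}$ is concave with positive definite derivative. On $\Gamma_3$ we also have
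$$|P|\le J,\qquad \sigma_3\le\tfrac5{54}J^3,\qquad w_{ab}:=J-\lambda_a-\lambda_b>0\quad(a\neq b).\tag{1.3}$$

## 2. Energy Formulæ

**Lemma 2.1.** *The energy (1.1) is conformally invariant.*

*Proof.* By [GLWZ2, Lemma 2.1], the density
$$\mathcal A=\operatorname{Tr}\big(-\tfrac14\Delta(F^{ab}F_{ab})-j^aj_a-2F^{ab}\nabla_aj_b+4F^{ab}P_a{}^cF_{bc}+JF^{ab}F_{ab}\big)$$
is a pointwise conformal invariant of weight $-6$. So is the integrand of $\mathcal C$. Integration by parts gives
$$E_0:=-\int\mathcal A=\int|j|^2+2J|F|^2-4P^{ab}\langle F_{ac},F_b{}^c\rangle .$$
The Weitzenböck formula [GLWZ2, Lemma 2.5] integrates to
$$\mathcal C=\int|\nabla F|^2-|j|^2+2J|F|^2+2P^{ab}\langle F_{ac},F_b{}^c\rangle .$$
Hence (1.1) equals $E_0+t\,\mathcal C$. ∎

**Lemma 2.2.** *Let $0\le t\le\frac54$ and $c_t:=\min(t,5-4t)$. In an eigenframe of $P$,*
$$E_t[A]\ge c_t\int|\nabla F|^2+\int\sum_{a<b}\big((4-2t)w_{ab}+(4t-2)J\big)|F_{ab}|^2.\tag{2.1}$$
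*If $0<t<\frac54$ and (1.2) holds, there is $c>0$, independent of $A$, with*
$$E_t[A]\ge c\big(\|\nabla F\|_{L^2}^2+\|F\|_{L^3}^2\big).\tag{2.2}$$

*Proof.* Each $j_b$ is a sum of five components of $\nabla F$, and no component is used twice. So $|j|^2\le5|\nabla F|^2$, and the first two terms of (1.1) sum to at least $c_t|\nabla F|^2$. The last two terms equal the sum in (2.1), whose coefficients are positive under (1.2). Kato's and Sobolev's inequalities then give (2.2). ∎

In six dimensions $W^{2,2}\subset W^{1,3}\subset L^6$. Therefore $a\mapsto E_t[A+a]$ is a continuous polynomial on $W^{2,2}$.

## 3. The Curvature Endomorphism

The Dirac operator $D$ on $\mathbb S\otimes\mathcal V$ obeys the Lichnerowicz formula [LM]
$$D^2=\nabla^*\nabla+\tfrac52J+\mathcal F,\qquad\mathcal F:=\sum_{a<b}e_ae_b\otimes F_{ab}.\tag{3.1}$$
The endomorphism $\mathcal F$ is Hermitian and preserves chirality. We set
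$$\mu:=\tfrac25\|\mathcal F\|_{\rm op}.$$
Our aim in this section is to bound the last term of (2.1) below in terms of $\mu$ and $\sigma_3$. All statements are pointwise.

Regard index pairs as edges of the complete graph on six vertices. Put $\epsilon_{ab,cd}:=-1$ if the two edges share exactly one vertex, and $\epsilon_{ab,cd}:=1$ otherwise.

**Lemma 3.1.** *View a unit vector $\psi\in\mathbb S^\pm\otimes\mathcal V$ as a map $\mathcal V^*\to\mathbb S^\pm$. There is a real skew $6\times6$ matrix $\omega$, of operator norm at most one, such that*
$$|\langle\mathcal F\psi,\psi\rangle|\le\sum_{a<b}\sqrt{\varphi_{ab}}\,|F_{ab}|,\qquad\text{where}\quad4\varphi_{ab}=1+\sum_{c<d}\epsilon_{ab,cd}\,\omega_{cd}^2\ \ge 0 .$$
*Moreover $\sum_{a<b}\varphi_{ab}\le\frac{15}4$, with equality only if $\psi\psi^*=\frac14$.*

*Proof.* The fifteen involutions $\tau_{ab}:=ie_ae_b$ form an orthogonal basis of the trace-free Hermitian endomorphisms of $\mathbb S^\pm\cong\mathbb C^4$. They satisfy $\tau_{ab}\tau_{cd}=\epsilon_{ab,cd}\tau_{cd}\tau_{ab}$.

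The matrix $\rho:=\psi\psi^*$ is nonnegative with trace one, so
$$\rho=\tfrac14\Big(1+\sum_{c<d}\omega_{cd}\tau_{cd}\Big),\qquad\omega_{cd}=\operatorname{Tr}\rho\,\tau_{cd}.$$
For orthonormal vectors $X,Y$, the element $iXY$ is a Hermitian involution. Hence $|\omega(X,Y)|=|\operatorname{Tr}\rho\,iXY|\le1$.

Next, $\langle(\tau_{ab}\otimes F_{ab})\psi,\psi\rangle=\operatorname{Tr}(\psi^*\tau_{ab}\psi F_{ab}^{T})$, and
$$|\psi^*\tau_{ab}\psi|^2=\operatorname{Tr}(\rho\,\tau_{ab}\,\rho\,\tau_{ab})=\varphi_{ab}.$$
Cauchy–Schwarz gives the first claim. Finally, each edge shares exactly one vertex with eight others, so $4\sum\varphi_{ab}=15-\sum_{c<d}\omega_{cd}^2$. ∎

**Lemma 3.2.** *Let $P\in\Gamma_3$ have $J=1$. Put $y_{ab}:=\sigma_3/w_{ab}$ and $Y:=\frac5{18}+\frac32\sigma_3$. Then $Y\le\frac5{12}$ and*
$$y_{12}+y_{34}+y_{56}\le Y,\qquad y_{12}\le\tfrac1{16}\big(4-2w_{12}-w_{12}^2\big).$$
*The same holds after any permutation of the indices.*

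*Proof.* The bound on $Y$ follows from (1.3). Put
$$x_1=\lambda_1+\lambda_2,\qquad x_2=\lambda_3+\lambda_4,\qquad x_3=\lambda_5+\lambda_6,$$
and let $w_i=1-x_i>0$, $p=x_1x_2+x_2x_3+x_3x_1$ and $q=x_1x_2x_3$.

For fixed $x_1$, the function $\sigma_3$ is affine in $\lambda_1\lambda_2$ with slope $w_1>0$, and similarly for the other two pairs. Averaging each pair of eigenvalues therefore gives
$$0<\sigma_3\le\tfrac14(p+q).$$
Since also $w_1w_2w_3=p-q>0$, we have $p>0$. Newton's inequalities give $p\le\frac13$ and $q\le\frac13p^2$.

Now $\sum w_i^{-1}=(1+p)/(p-q)$, and this is at least $\frac92$ because $\sum w_i=2$. Hence
$$\sigma_3\Big(\sum w_i^{-1}-\tfrac32\Big)\le\frac{(p+q)(2-p+3q)}{8(p-q)}\le\frac{(3+p)(2-p+p^2)}{8(3-p)}\le\frac5{18}.$$
The middle step holds because all the factors are positive and the quotient increases with $q$. The last step is equivalent to $p^3+2p^2+\frac{11}9p\le\frac23$, which is true for $p\le\frac13$. This proves the first inequality.

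For the second, write $p+q=(1-w_1)w_1+(2-w_1)x_2x_3$, and use $2-w_1>0$ and $x_2x_3\le\frac14w_1^2$. ∎

**Proposition 3.3.** *For every $P\in\Gamma_3$, in an eigenframe of $P$,*
$$|F|^2\ge\tfrac53\mu^2,\qquad\sum_{a<b}w_{ab}|F_{ab}|^2\ge12\,\sigma_3\,\frac{\mu^2}{J^2}.$$

*Proof.* Apply Lemma 3.1 to an eigenvector of $\mathcal F$ whose eigenvalue has modulus $\frac52\mu$. Cauchy–Schwarz gives the first inequality. Normalizing $J=1$, it reduces the second to
$$T:=\sum_{a<b}4\varphi_{ab}\,y_{ab}\le\tfrac{25}{12}.$$

The quantity $T$ is an affine function of the numbers $z_{cd}:=\omega_{cd}^2\geq 0$. Since $\omega$ is a contraction, $\sum_dz_{cd}\le1$ for each $c$. A skew matrix of odd size is singular, so for each set $I$ of odd cardinality,
$$\sum_{c<d;\ c,d\in I}z_{cd}\le\tfrac12(|I|-1).$$
Edmonds' theorem [Ed] states that these inequalities define the convex hull of the indicator vectors of matchings. It therefore suffices to bound the affine function $T$ at four kinds of matching. We use the fact that the fifteen edges split into five perfect matchings, so that $\sum y_{ab}\le5Y$.

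*No edges.* Here $T=\sum y_{ab}\le5Y\le\frac{25}{12}$.

*The edge $12$.* Here $T=2y_{12}+2\sum_{3\le a<b}y_{ab}$. Put $w=w_{12}$. Summing over the three perfect matchings containing $12$ gives
$$T\le6Y-4y_{12}=\tfrac53+y_{12}(9w-4).$$
Lemma 3.2 gives $0<y_{12}\le\frac1{16}(5-4w)$, and $(5-4w)(9w-4)\le\frac{841}{144}<6$. So $T\le\frac53+\frac38<\frac{25}{12}$.

*The edges $12,34$.* Here
$$T=\sum y_{ab}+2(y_{12}+y_{34}+y_{56})-2(y_{13}+y_{14}+y_{23}+y_{24}).$$
Put $w=w_{56}$. Then $w_{13}+w_{14}+w_{23}+w_{24}=4-2w$, so the last bracket is at least $8\sigma_3/(2-w)\ge(4+2w)\sigma_3$. Using $y_{56}\le\frac14$, we find
$$T\le7Y-(8+4w)\sigma_3=\tfrac{35}{18}+y_{56}\,w\big(\tfrac52-4w\big)\le\tfrac{35}{18}+\tfrac{25}{256}<\tfrac{25}{12}.$$

*The edges $12,34,56$.* Here $T=4(y_{12}+y_{34}+y_{56})\le\frac53$. ∎

## 4. The Nonlinear Eigenvalue Problem

The Schouten tensor of $e^{-2u}g_0$ is
$$P^u=\nabla^2u+du\otimes du-\tfrac12|du|^2g_0+\tfrac12g_0 .$$
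In this section, derivatives and eigenvalues are taken with respect to $g_0$.

We would like to prescribe $J$ up to a constant factor while keeping $P^u$ in $\Gamma_3$. This cannot always be done, so for $\delta>0$ we replace $J$ by
$$\mathcal G(P):=\big(J^{-1}+\delta\,\sigma_3^{-1/3}\big)^{-1},\qquad P\in\Gamma_3.$$
The harmonic sum is concave and increasing in its arguments. Hence $\mathcal G$ is concave with positive definite derivative $\mathcal G^{ij}$. It is homogeneous of degree one, smaller than $J$, and zero on $\partial\Gamma_3$.

Eigenvalue problems of the following type were introduced by Guan and Wang [GW]; see [DN] for a general theory. We include a proof, which uses the test function of Chen [Ch].

**Theorem 4.1.** *For every smooth $V>0$ on $S^6$ there are a smooth function $u$ and a constant $\theta>0$ such that $P^u\in\Gamma_3$ and $\mathcal G(P^u)=\theta V$.*

*Proof.* For $0<\eta\le1$ consider
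$$\mathcal G(P^u)=f:=Ve^{\eta u},\qquad P^u\in\Gamma_3.\tag{4.1}$$
The constants below do not depend on $\eta$. Evaluating (4.1) at the maximum and minimum of $u$ gives $|\eta u|\le C$. So $f$ lies between two positive constants.

Put $H:=\Delta u+|du|^2$. From $|P^u|\le J=\Delta u-2|du|^2+3$ we get
$$|du|^2\le C(1+|\nabla^2u|),\qquad|\nabla^2u|+|du|^2\le C(4+H).$$
Commuting derivatives on the sphere gives
$$\Delta P^u_{ij}+2u^k\nabla_kP^u_{ij}=H_{ij}+H_iu_j+u_iH_j-\big(u^kH_k+|\nabla^2u|^2\big)(g_0)_{ij}+O\big(|\nabla^2u|+|du|^2\big).$$
Contract this with $\mathcal G^{ij}$. By concavity, the left hand side becomes at least
$$\Delta f+2u^kf_k\ge-C(1+|\nabla^2u|).$$
Concavity and homogeneity also give $\operatorname{tr}(\mathcal G^{ij})\ge\mathcal G(g_0)>0$. At a maximum of $H$ we therefore have $|\nabla^2u|^2\le C(1+|\nabla^2u|)$. This bounds $H$, and hence $du$ and $\nabla^2u$, everywhere.

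It follows that $P^u$ stays in a compact subset of $\Gamma_3$, where the equation is concave and uniformly elliptic. The Evans–Krylov and Schauder estimates bound all derivatives of $u$ of positive order.

The linearization of (4.1) has zeroth order coefficient $-\eta f<0$, so it is invertible. For $V=1$ there is a constant solution. The continuity method along $(1-s)+sV$ thus solves (4.1). Finally, subtract from $u$ its mean and let $\eta\to0$ along a subsequence. The oscillation of $u$ is bounded, so the factor $e^{\eta u}$ in (4.1) converges to a positive constant $\theta$. ∎

## 5. The Energy Bound

Throughout this section $A$ satisfies the hypothesis of Theorem 1.1. The index of the chiral Dirac operator is $\pm\frac12\int c_3(\mathcal V)$, so in either case there is a nonzero harmonic spinor.

**Lemma 5.1.** *For each metric conformal to $g_0$, there is a point at which $J\le\mu$.*

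*Proof.* The dimension of $\ker D$ is conformally invariant [LM]. If $J>\mu$ everywhere, then $D^2>0$ by (3.1). ∎

**Proposition 5.2.** *Let $\frac12\le t\le\frac54$ and $0<\delta<1$. There is a metric $g\in[g_0]$ of positive scalar curvature such that*
$$E_t[A]\ge c_t\int\mathrm{dVol}(g)\,|\nabla^gF|_g^2+(32+128t)\pi^3-C\delta,$$
*with $C$ independent of $\delta$.*

*Proof.* Compute $\mu$ with respect to $g_0$, and choose a smooth $V$ with $\mu<V\le\mu+\delta$. Let $u,\theta$ be given by Theorem 4.1, and put $g=e^{-2u}g_0$.

Measuring $P^u$ and $F$ with $g$ instead of $g_0$ multiplies both $J$ and $\mu$ by $e^{2u}$. Likewise, the last integral of (2.1), for the metric $g$, is unchanged if $P^u$ and $F$ are measured with $g_0$ and integrated against $\mathrm{dVol}(g_0)$. We use $g_0$ in this way below.

At the point supplied by Lemma 5.1 we have $\theta V=\mathcal G<J\le\mu<V$. So $\theta<1$. At every point, therefore,
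$$\frac1V\le\frac1J+\frac\delta{\sigma_3^{1/3}}.$$
Since $\mu\ge V-\delta$ and $J\ge\sigma_3^{1/3}$, this gives $\mu/J\ge1-\delta(V+1)\sigma_3^{-1/3}$. Using $z^2\ge2z-1$, we obtain
$$\sigma_3\,\frac{\mu^2}{J^2}\ge\sigma_3-2\delta(V+1)\,\sigma_3^{2/3}.\tag{5.1}$$

For conformally flat metrics, $\sigma_3$ is a multiple of the Chern–Gauss–Bonnet integrand [Vi]. Its integral thus has the round value
$$\int\sigma_3=\tfrac52\mathrm{Vol}(S^6)=\tfrac83\pi^3 .$$
By Hölder's inequality, the right hand side of (5.1) integrates to at least $\frac83\pi^3-C\delta$.

Proposition 3.3 and (1.3) give $J|F|^2\ge18\,\sigma_3\mu^2/J^2$. Both $4-2t$ and $4t-2$ are nonnegative. So, by Proposition 3.3 again, the last integrand of (2.1) is at least
$$\big(12(4-2t)+18(4t-2)\big)\,\sigma_3\frac{\mu^2}{J^2}=(12+48t)\,\sigma_3\frac{\mu^2}{J^2}.$$
Integrating and applying Lemmas 2.1 and 2.2 proves the claim. ∎

*Proof of Theorem 1.1.* The inequality follows by letting $\delta\to0$. The round spin connection on $\mathbb S^\pm$ has $c_3=\pm2$, $\nabla F=0$ and $|F|^2=15$. Its energy is $(2+8t)\cdot15\,\mathrm{Vol}(S^6)=(32+128t)\pi^3$, so the stated connections attain equality.

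Suppose conversely that equality holds and $t<\frac54$, so that $c_t>0$. Write the metrics of Proposition 5.2 as $g=vg_0$, scaled so that $\int v\,\mathrm{dVol}(g_0)=1$. Kato's inequality gives
$$\int\mathrm{dVol}(g_0)\,\big|d|F|-|F|\,d\log v\big|^2\le\int\mathrm{dVol}(g)\,|\nabla^gF|^2_g\le C\delta,\tag{5.2}$$
with norms on the left taken in $g_0$.

Positivity of the scalar curvature means that $(-\Delta+6)v>0$. The Green's function of $-\Delta+6$ has a positive lower bound, so $v\ge c>0$ uniformly in $\delta$. In particular $\log v$ is bounded in $L^1$.

Let $U$ be a component of $\{F\neq0\}$. By (5.2), along a subsequence $\log v\to\log|F|+\text{const}$ in $W^{1,2}_{\rm loc}(U)$. Thus $|F|$ is bounded away from zero on $U$, which forces $U=S^6$. Since $\nabla^gF=\nabla^{g_0}F+d\log v*F$, we may pass to the limit in (5.2). We obtain a smooth conformal metric, again called $g$, in which
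$$\nabla F=0,\qquad|F|^2=15 .$$

We next show that $g$ is round. The symmetric tensor $\langle F_{ac},F_b{}^c\rangle$ is parallel. The bundle $TS^6$ has nonzero Euler class and hence does not split, so this tensor equals $5g_{ab}$. Then (1.1) reads $E_t=(10+40t)\int J$, and therefore $\int J=3\,\mathrm{Vol}(S^6)$.

The sharp Sobolev inequality [LP] states that, for $\phi>0$,
$$\int\mathrm{dVol}(g)\big(|d\phi|^2+2J\phi^2\big)\ge6\,\mathrm{Vol}(S^6)^{1/3}\|\phi\|_{L^3(g)}^2,\tag{5.3}$$
with equality only if $\phi g$ is round. Let $\phi>0$ be the first eigenfunction of $-\Delta+2J$, with eigenvalue $6\kappa$. The metric $\phi g$ has $J=3\kappa/\phi$, and it has $\mu\le3/\phi$ by Proposition 3.3. Lemma 5.1 gives $\kappa\le1$.

Now (5.3) and Hölder's inequality give $\mathrm{Vol}(g)\ge\mathrm{Vol}(S^6)$. Taking $\phi=1$ in (5.3) gives the reverse inequality. So equality holds there, and $g$ is a unit round metric.

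In this metric $J=3\ge\mu$. By (3.1), a chiral harmonic spinor $\psi$ is parallel and, normalized to unit length, satisfies $|\langle\mathcal F\psi,\psi\rangle|=\frac{15}2$. Lemma 3.1 then forces $\psi\psi^*=\frac14$. Hence $2\psi^*$ is a parallel isometric embedding of $\mathbb S^\pm$ into $\mathcal V^*$. This summand already accounts for $|F|^2=15$, so its complement is flat, and thus trivial. Since $(\mathbb S^\pm)^*\cong\mathbb S^\mp$, the proof is complete. ∎

## 6. Gluing

In this section and the next, $t$ and $G$ are as in Theorem 1.2, and $m(\mathcal P)$ denotes the infimum of $E_t$ over connections on $\mathcal P$. Given bundles $\mathcal P\to M$ and $\mathcal Q\to S^6$, we write $\mathcal P\#\mathcal Q$ for their connected sum over $M\#S^6=M$.

**Proposition 6.1.** *For connections $A_0$ on $\mathcal P$ and $A_1$ on $\mathcal Q$,*
$$m(\mathcal P\#\mathcal Q)\le E_t[A_0]+E_t[A_1].$$
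*The inequality is strict if $A_0$ and $A_1$ are non-flat critical points of $E_t$.*

*Proof.* Choose $p\in M$, a metric in the conformal class with $Ric(p)=0$, and normal coordinates $x$ at $p$. Write $S^6=\mathbb R^6\cup\{\infty\}$.

Let $F_0$ be the curvature of $A_0$ at $p$. Let $F_1$ be that of $A_1$ at $\infty$, in the chart $x/|x|^2$. In the non-flat case we arrange that both are nonzero. Put $\alpha_k:=\frac12(F_k)_{ab}\,x^adx^b$.

Dilate $A_1$ by a small factor $\lambda$. In radial gauges centered at $p$ and $\infty$, the two connection forms are
$$a_0=\alpha_0+O(|x|^2),\qquad a_1=\lambda^2|x|^{-4}\alpha_1+O(\lambda^3|x|^{-4})\quad(|x|\ge\lambda),$$
and these expansions may be differentiated.

Fix a smooth $\chi$ that vanishes on $[0,1]$ and equals one on $[2,\infty)$. With $r_1=\lambda^{3/4}$ and $r_2=\lambda^{1/4}$, put
$$u:=\chi(|x|/r_1)\,a_0,\qquad v:=\big(1-\chi(|x|/r_2)\big)\,a_1 .$$
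The form $u+v$ defines a connection $A_\lambda$ on $\mathcal P\#\mathcal Q$. Its energy differs from $E_t[A_0]+E_t[A_1]$ for three reasons.

*The cut-offs.* These change $A_0$, and the undilated $A_1$ on the round sphere, by $O(\lambda^{3/2})$ in $W^{2,2}$. The energies change by $O(\lambda^{3/2})$ in general, and by $O(\lambda^3)$ at critical points.

*The metric.* The cut-off bubble must be measured with $g$ rather than the Euclidean metric. Its curvature obeys $|\nabla^kF|\le C\lambda^2(\lambda+|x|)^{-4-k}$. We have $g_{ab}=\delta_{ab}+W(p)*x*x+O(|x|^3)$ and $P=O(|x|)$. After the substitution $x=\lambda z$, the terms linear in $W(p)$ have integrands $O((1+|z|)^{-8})$ and the remainder has integrand $O(\lambda(1+|z|)^{-7})$, up to a common factor $\lambda^2$. Both are integrable on $\mathbb R^6$. The energy therefore changes by $\lambda^2\Lambda+o(\lambda^2)$, where $\Lambda$ is linear in $W(p)$ and depends on $A_1$ only through its gauge equivalence class.

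*The interaction.* Terms containing both $u$ and $v$ are supported in $r_1\le|x|\le2r_2$. There
$$|\nabla^ku|\le C|x|^{1-k},\qquad|\nabla^kv|\le C\lambda^2|x|^{-3-k}.$$
Keep only the Euclidean bilinear terms of top order, and replace $u,v$ by
$$u_0=\chi(|x|/r_1)\,\alpha_0,\qquad v_0=\big(1-\chi(|x|/r_2)\big)\lambda^2|x|^{-4}\alpha_1 .$$
The pointwise error is $O\big(\lambda^2|x|^{-6}(|x|+\lambda/|x|)\big)$, which integrates to $O(\lambda^{9/4})$. The forms $u_0,v_0$ are coclosed and their supports meet in a compact set. So, for every $t$, the remaining terms integrate to $2\int\langle\Delta u_0,\Delta v_0\rangle$.

Since $\alpha_0$ is harmonic, $\Delta u_0=\Delta(u_0-\alpha_0)$. This is supported where $\Delta v_0=-8\lambda^2|x|^{-6}\alpha_1$. As distributions, $\Delta(x^a|x|^{-6})=\pi^3\partial_a\delta_0$. Hence
$$2\int\langle\Delta u_0,\Delta v_0\rangle=-8\pi^3\lambda^2\langle F_0,F_1\rangle .$$

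Letting $\lambda\to0$ proves the weak inequality. For critical points we have shown that
$$E_t[A_\lambda]=E_t[A_0]+E_t[A_1]+\lambda^2\big(\Lambda-8\pi^3\langle F_0,F_1\rangle\big)+o(\lambda^2).$$

We are free to rotate the bubble by $SO(6)$, and its gauge at infinity by $G$, without changing the bundle. The coefficient of $\lambda^2$ thus becomes a function on $SO(6)\times G$.

The term $\Lambda$ does not depend on the element of $G$, and it has mean zero over $SO(6)$ because no nonzero Weyl tensor is $SO(6)$-invariant. The term $\langle F_0,F_1\rangle$ has mean zero over $G$. It is not identically zero, because $\Lambda^2\mathbb R^6\otimes\mathfrak g$ is an irreducible representation of $SO(6)\times G$. The coefficient is therefore a nonzero function of mean zero, and so is negative somewhere. ∎

## 7. Minimization

We need a compactness statement that keeps track of the bundle. The regularity of transition functions between Coulomb gauges used in its proof is as in [Si].

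**Lemma 7.1.** *Let $A_i$ be $G$-connections over a Riemannian six-manifold $\Omega$, and let $K\subset\Omega$ be compact. Suppose that $\|\nabla F_i\|_{L^2}+\|F_i\|_{L^3}$ is bounded and that $|F_i|^3\mathrm{dVol}$ converges weakly to a measure without atoms. Then the following hold along a subsequence.*

*(i) There are trivializations over finitely many balls covering $K$ in which the connection forms are coclosed and converge weakly in $W^{2,2}$, while the transition functions converge uniformly. For large $i$, the bundle of $A_i$ is isomorphic over $K$ to the limit bundle.*

*(ii) If $K$ is a Euclidean annulus and the above norms tend to zero, there are trivializations over $K$ in which the connection forms tend to zero in $W^{2,2}$.*

*Proof.* Cover $K$ by small balls on whose enlargements $\|F_i\|_{L^3}$ is eventually as small as we please. We shrink these balls slightly when needed. Uhlenbeck's theorem [Uh], with the higher order estimate of [GS, Theorem 4.1], gives gauges in which
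$$d^*a_\alpha=0,\qquad\|a_\alpha\|_{L^6}\le C\|F\|_{L^3},\qquad\|a_\alpha\|_{W^{2,2}}\le C\big(\|\nabla F\|_{L^2}+\|F\|_{L^3}\big).$$
The first constant is scale invariant.

A transition function $h=h_{\alpha\beta}$ satisfies $dh=ha_\beta-a_\alpha h$. It is therefore bounded in $W^{3,2}$ and obeys $\Delta h=a_\alpha*\nabla h+a_\beta*\nabla h$. For a cut-off $\zeta$, the Calderón–Zygmund and Sobolev inequalities give
$$\|\nabla(\zeta h)\|_{L^{12}}\le C\|\Delta(\zeta h)\|_{L^4}\le C\big(\|a_\alpha\|_{L^6}+\|a_\beta\|_{L^6}\big)\|\nabla(\zeta h)\|_{L^{12}}+C_\zeta .$$
Absorbing the first term bounds $h$ in $C^{1/2}$. Thus a subsequence $h^i_{\alpha\beta}$ converges uniformly to a cocycle $h_{\alpha\beta}$.

Let $\chi_\gamma$ be a subordinate partition of unity. Let $\Pi$ be the nearest point projection onto $G$ in the space of matrices; it is smooth near $G$ and bi-equivariant. For large $i$ the maps
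$$s_\alpha:=\Pi\Big(\sum_\gamma\chi_\gamma\,h^i_{\alpha\gamma}h_{\gamma\alpha}\Big)$$
satisfy $h^i_{\alpha\beta}s_\beta=s_\alpha h_{\alpha\beta}$. This proves (i).

In case (ii), $a_\alpha\to0$ and $dh^i_{\alpha\beta}\to0$ in $W^{2,2}$. The limit cocycle is locally constant and $K$ is simply connected, so we may assume $h_{\alpha\beta}=1$. Then $s_\alpha\to1$ in $W^{3,2}\cap C^0$, and these maps define the required trivialization. ∎

From now on $M$ satisfies (1.2), as the round sphere does, and $A_i$ is a minimizing sequence on $\mathcal P$. By (2.2) we may assume that $|F_i|^3\mathrm{dVol}$ converges weakly to a finite measure $\nu$.

**Lemma 7.2.** *If $\nu$ has no atoms, then $m(\mathcal P)$ is attained by a smooth connection.*

*Proof.* Lemma 7.1 gives a $W^{2,2}$ limit $A$ on a bundle isomorphic to $\mathcal P$. In a local gauge,
$$\Xi(a):=\nabla^AF=\nabla da+a*\nabla a+a*a*a .$$
We have $\Xi(a_i)\rightharpoonup\Xi(a)$ and $F_i\to F$ in $L^2$. The first two terms of (1.1) form a nonnegative quadratic form in $\Xi$, so $E_t[A]\le m(\mathcal P)$.

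Let $b$ be smooth and supported in one of the balls. Since $a_i\to a$ in $W^{1,2}\cap L^4$, the differences $\Xi(a_i+b)-\Xi(a_i)$ converge strongly in $L^2$. Hence
$$E_t[A+b]-E_t[A]=\lim\big(E_t[A_i+b]-E_t[A_i]\big)\ge0,$$
and $A$ is a weak critical point.

It remains to prove smoothness. Because $d^*a=0$, the Euler–Lagrange equation has the form
$$\Delta^2a=\nabla^2(a*\nabla a+a*a*a)+\nabla(a*\Xi)+(\nabla a+a*a)*\Xi+\cdots,\tag{7.1}$$
where the omitted terms are of lower order. Freezing all but one factor of $a$ in each term, we may write (7.1) as $B(a,b)=0$, where
$$B(v,b)=\int\langle\Delta v,\Delta b\rangle+\sum_{k,l\le2,\ k+l<4}\int c_{kl}*\nabla^kv*\nabla^lb,\qquad c_{kl}\in L^{6/(4-k-l)} .$$

Fix $2<p<3$. On a small ball the norms of the $c_{kl}$ are small. By the Hölder and Sobolev inequalities, $B$ is then a small perturbation of the biharmonic form, both on $W_0^{2,2}\times W_0^{2,2}$ and on $W_0^{2,p}\times W_0^{2,p'}$. Its Dirichlet problem is thus uniquely solvable in both $W_0^{2,2}$ and $W^{2,p}_0$.

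For a cut-off $\zeta$ we have $B(\zeta a,b)=B(\zeta a,b)-B(a,\zeta b)$. In each term on the right at least one derivative falls on $\zeta$. The same inequalities show that the right hand side is bounded on $W_0^{2,p'}$. Hence $a\in W^{2,p}_{\rm loc}$ for all $p<3$.

The right hand side of (7.1) now lies in $W^{-1,p}_{\rm loc}$, so $a\in W^{3,p}_{\rm loc}$. For $k\ge3$, Sobolev multiplication shows that $a\in W_{\rm loc}^{k,p}$ puts the right hand side in $W_{\rm loc}^{k-3,p}$. By induction $a$ is smooth, and then so are the transition functions. ∎

Bundles over $S^6$ form the finitely generated group $\pi_5(G)$. Modulo torsion they are detected by Chern–Weil integrals, which are bounded by $C\|F\|_{L^3}^3$. By (2.2), only finitely many $\mathcal Q$ have $m(\mathcal Q)$ below any given bound. In particular, the positive values of $m(\mathcal Q)$ are bounded below by some $m_*>0$.

**Lemma 7.3.** *Suppose $\nu$ has an atom at $p$. Then $\mathcal P\cong\mathcal P'\#\mathcal Q$, where*
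$$m(\mathcal P)=m(\mathcal P')+m(\mathcal Q),\qquad m(\mathcal Q)>0.$$
*Moreover $m(\mathcal P')>0$ unless $\nu$ is supported at $p$.*

*Proof.* We may assume that $(|\nabla F_i|^2+|F_i|^3)\mathrm{dVol}$ converges weakly to a finite measure. Its mass on $\overline B_{4r}(p)\setminus\{p\}$ tends to zero with $r$. A diagonal argument gives $r_i\to0$ such that
$$\int_{r_i\le|x|\le4r_i}|\nabla F_i|^2+|F_i|^3\to0,\qquad\int_{|x|\le r_i}|F_i|^3\to\nu(\{p\}).$$

These integrals are scale invariant. So we may rescale, apply Lemma 7.1(ii), and cut off the connection form. This makes $A_i$ trivial near $|x|=\frac52r_i$, at an energy cost of $o(1)$.

The result is the connected sum of a connection $A_i'$ over $M$ and a connection $A_i''$ over $\mathbb R^6\subset S^6$ with compactly supported curvature. Replacing $g$ by the Euclidean metric on the small ball also costs $o(1)$. By Lemma 2.1,
$$E_t[A_i']+E_t[A_i'']\to m(\mathcal P).$$

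Along a subsequence the $A_i''$ live on a fixed bundle $\mathcal Q$, and hence the $A_i'$ live on a fixed bundle $\mathcal P'$. Proposition 6.1 gives $m(\mathcal P)\le m(\mathcal P')+m(\mathcal Q)$. So equality holds and both sequences are minimizing. Finally, (2.2) gives $m(\mathcal Q)\ge c\,\nu(\{p\})^{2/3}$ and $m(\mathcal P')\ge c\,\nu(M\setminus\{p\})^{2/3}$. ∎

*Proof of Theorem 1.2.* In both parts we use induction on the integer $N$ with $m(\mathcal P)<Nm_*$, the case $N=0$ being vacuous. By Lemma 7.2 it suffices to exclude atoms.

(i) If $m(\mathcal P)=0$, then $\nu=0$. Otherwise, by Hersch's lemma [He], we may apply conformal diffeomorphisms so that each measure $|F_i|^3\mathrm{dVol}$ has center of mass zero in $\mathbb R^7$. Then $\nu$ cannot be a single point mass.

If $\nu$ had an atom, Lemma 7.3 would give two bundles with positive infima, each less than $(N-1)m_*$. By induction both have minimizers, and these are non-flat. The strict inequality of Proposition 6.1 then contradicts $m(\mathcal P)=m(\mathcal P')+m(\mathcal Q)$.

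(ii) Suppose $\nu$ has an atom, and take $\mathcal P'$ and $\mathcal Q$ from Lemma 7.3. The bundle $\mathcal P'$ agrees with $\mathcal P$ away from a point, so it satisfies the same hypothesis. Also $m(\mathcal P')\le m(\mathcal P)-m_*$. By induction $\mathcal P'$ has a minimizer, which is non-flat by the hypothesis. By (i), $\mathcal Q$ has a non-flat minimizer. Proposition 6.1 again gives a contradiction. ∎

**Remark 7.4.** Let $m_k$ be the least energy on the $SU(r)$-bundle over $S^6$ with $c_3=2k$, where $r\ge4$. Theorem 1.2 and Proposition 6.1 give $m_{k+l}<m_k+m_l$ for $k,l\neq0$. For $\frac12\le t<\frac54$ and $|k|\ge2$, Theorem 1.1 then yields
$$(32+128t)\pi^3=m_1<m_k<|k|\,m_1 .$$
Thus six dimensional instantons bind, whereas the four dimensional instanton energy is linear in the charge.

## 8. Examples

### 8.1. Spin Connections

Let $A$ be the chiral spin connection of an arbitrary metric $g\in[g_0]$. Computing in the metric $g$,
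$$|F_{ab}|^2=(\lambda_a+\lambda_b)^2,\qquad|\nabla F|^2=4|\nabla P|^2+|\nabla J|^2,\qquad|j|^2=5|\nabla J|^2 .$$
Since $P$ is a Codazzi tensor, $\int|\nabla P|^2-|\nabla J|^2=\int J|P|^2-6\operatorname{tr}P^3$. Combining this with $\int\sigma_3=\frac83\pi^3$, Equation (1.1) becomes
$$E_t[A]=(32+128t)\pi^3+\int\mathrm{dVol}(g)\Big((2+6t)|\nabla P|^2+(3-6t)|\nabla J|^2+36\,t\,J|\mathring P|^2\Big),$$
where $\mathring P$ is the trace-free part of $P$. On this infinite dimensional family, the bound of Theorem 1.1 therefore holds at $t=0$ as well.

Our general proof cannot pass below $t=\frac12$. For such $t$, a coefficient in (2.1) is negative at the point $\operatorname{diag}(1,1,0,0,0,0)$ of $\overline\Gamma_3$.

### 8.2. The Range of $t$

We check that, on the trivial bundle of rank at least seven over $S^6$, the energy $E_t$ is unbounded below when $t\notin[0,\frac54]$. By Lemma 2.1 we may work on $\mathbb R^6$ with compactly supported connection forms.

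For $t>\frac54$, let $\gamma_a:=e_a\wedge e_7\in\mathfrak{so}(7)$, and take $a=R\,\zeta\,\gamma_adx^a$ with a bump function $\zeta$. Then
$$\nabla_cF_{ab}=\pm R^3\zeta^3(\delta_{ca}\gamma_b-\delta_{cb}\gamma_a)+O(R^2).$$
So $|j|^2=5|\nabla F|^2$ to leading order, and $E_t=c\,(5-4t)R^6+O(R^5)$ with $c>0$.

For $t<0$, pull back the Levi-Civita connection on the trivial bundle $TS^5\oplus\mathbb R$ by $x\mapsto x/|x|$. The result has $j=0$ and $|\nabla F|^2=c|x|^{-6}$ with $c>0$. Cutting off its connection form at radii $1$ and $R$ gives $E_t=c\,t\,\pi^3\log R+O(1)$.

### 8.3. The Hyperbolic Ball

Regard each hemisphere of $S^6$ as a compactification of hyperbolic space. Let $A_\pm$ be Yang–Mills connections for the two hyperbolic metrics that satisfy the hypotheses of [GLWZ2, Theorem 1.1] and induce the same connection on the equator.

By [GLWZ2, Section 5], both $\hat n^aF_{ab}$ and $\nabla_{\hat n}|F|^2$ vanish along the equator. So $A_\pm$ join, in normal radial gauge, to a $C^{1,1}$ connection $A$ on $S^6$, and no boundary terms arise in Lemma 2.1. The renormalized energy formula of [GLWZ2] then gives
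$$E_0[A]=-4\big(E_{\rm ren}[A_+]+E_{\rm ren}[A_-]\big).$$
If the joined bundle has $c_3\ne0$, Theorem 1.1 applies to $A$ by approximation in $W^{2,2}$. At $t=\frac12$ it gives a topological bound on the renormalized energies:
$$E_{\rm ren}[A_+]+E_{\rm ren}[A_-]\le-24\pi^3+\tfrac18\big(\mathcal C[A_+]+\mathcal C[A_-]\big).$$

## References

[BC] H. Brezis, J.-M. Coron, Large solutions for harmonic maps in two dimensions, *Comm. Math. Phys.* 92 (1983).

[BG] T. Branson, A. R. Gover, Pontrjagin forms and invariant objects related to the Q-curvature, *Commun. Contemp. Math.* 9 (2007).

[BGKW] S. Blitz, A. R. Gover, J. Kopiński, A. Waldron, Einstein and Yang–Mills implies conformal Yang–Mills, arXiv:2601.09975.

[BK] M. Bauer, E. Kuwert, Existence of minimizing Willmore surfaces of prescribed genus, *Int. Math. Res. Not.* (2003).

[BPST] A. Belavin, A. Polyakov, A. Schwartz, Yu. Tyupkin, Pseudoparticle solutions of the Yang–Mills equations, *Phys. Lett. B* 59 (1975).

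[CGY] S.-Y. A. Chang, M. Gursky, P. Yang, A conformally invariant sphere theorem in four dimensions, *Publ. Math. IHÉS* 98 (2003).

[Ch] S.-Y. S. Chen, Local estimates for some fully nonlinear elliptic equations, *Int. Math. Res. Not.* (2005).

[CNS] L. Caffarelli, L. Nirenberg, J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations III, *Acta Math.* 155 (1985).

[CT] L. Casarin, A. Tseytlin, One-loop β-functions in 4-derivative gauge theory in 6 dimensions, arXiv:1907.02501.

[DN] J. Duncan, L. Nguyen, Differential inclusions for the Schouten tensor and nonlinear eigenvalue problems in conformal geometry, arXiv:2208.00523.

[Ed] J. Edmonds, Maximum matching and a polyhedron with 0,1-vertices, *J. Res. Nat. Bur. Standards* 69B (1965).

[FL] R. Frank, M. Loss, Which magnetic fields support a zero mode?, arXiv:2012.13646.

[GLWZ1] A. R. Gover, E. Latini, A. Waldron, Y. Zhang, Conformally compact and higher conformal Yang–Mills equations, arXiv:2311.11458.

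[GLWZ2] A. R. Gover, E. Latini, A. Waldron, Y. Zhang, Renormalized Yang–Mills energy on Poincaré–Einstein manifolds, arXiv:2409.06995.

[GPS] A. R. Gover, L. Peterson, C. Sleigh, A conformally invariant Yang–Mills type energy and equation on 6-manifolds, arXiv:2107.08515.

[GS] A. Gastel, C. Scheven, Minimizers of higher order gauge invariant functionals, arXiv:1501.02089.

[GW] P. Guan, G. Wang, A fully nonlinear conformal flow on locally conformally flat manifolds, arXiv:math/0112256.

[He] J. Hersch, Quatre propriétés isopérimétriques de membranes sphériques homogènes, *C. R. Acad. Sci. Paris* 270 (1970).

[Hi] O. Hijazi, A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors, *Comm. Math. Phys.* 104 (1986).

[Ji] W. Jiang, Critical connections and stability in higher conformal Yang–Mills theory, arXiv:2608.15628.

[KN] H. Kihara, M. Nitta, A classical solution in six-dimensional gauge theory with higher derivative coupling, arXiv:hep-th/0703166.

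[LM] H. B. Lawson, M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.

[LP] J. Lee, T. Parker, The Yamabe problem, *Bull. Amer. Math. Soc.* 17 (1987).

[Si] S. Sil, Topology of weak G-bundles via Coulomb gauges in critical dimensions, arXiv preprint (2019).

[Ta] C. Taubes, Path-connected Yang–Mills moduli spaces, *J. Differential Geom.* 19 (1984).

[Uh] K. Uhlenbeck, Connections with $L^p$ bounds on curvature, *Comm. Math. Phys.* 83 (1982).

[Vi] J. Viaclovsky, Conformal geometry, contact geometry, and the calculus of variations, *Duke Math. J.* 101 (2000).
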